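# The Maximal Electric Field for Polarised Black Holes in ABJM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the electric field at which polarised black holes and $AdS$ solitons in ABJM theory become unstable to the emission of dual giant M2-branes. For the potential $\mathcal E\cos\theta$ on $S^2\times\mathbb R_t$ the threshold is the zero of a spheroidal eigenvalue, $\mathcal E_*=1.704\ldots$, at every temperature. It lies below the value $2.101$ previously obtained numerically for the maximal field, and it coincides exactly with the threshold of the free theory. The analysis covers static solutions of $U(1)^4$ gauged supergravity with four arbitrary potentials on an arbitrary boundary surface, and assumes no spatial symmetry. If a Schrödinger operator on the boundary has a negative eigenvalue, the brane energy is unbounded below. Otherwise it is non-negative in every solution without an ergoregion, and no ergoregion can form while the operator stays positive. This extends the Witten–Yau–Wang inequality to backgrounds with scalars and electric fields. We also prove a sharp bound on the redshift of the solitons, and the mode stability of a charged scalar of dimension one.

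## 1 Introduction

Costa, Greenspan, Penedones and Santos [1] studied ABJM theory [3] on $S^2\times\mathbb R_t$ with the dipolar potential

$$\mu=\mathcal E\cos\theta \tag{1}$$

coupled to an R-current, and constructed the dual solitons and polarised black holes numerically. The Einstein-Maxwell solutions of [2] had shown no sign of a largest field. In the truncation used in [1], by contrast, the soliton ceases to exist at $\mathcal E_c^{Sol}=2.101$, and this value was proposed as the limit of validity of the canonical ensemble. At zero coupling the limit was placed at $1.3868$. The difference was attributed to the dependence of the spectrum on the coupling.

A theory can become unstable before a branch of solutions ends. ABJM has a moduli space, which the bulk explores by emitting M2-branes. Seiberg and Witten [4] showed that branes near the boundary are governed by the boundary conformal Laplacian. For Einstein metrics there is a converse, which grew out of [5, 6, 7] and was proved by Wang [8] (see also [9]): if that operator is non-negative, so is the brane action throughout the bulk. For constant chemical potentials, brane emission from homogeneous black holes has been studied in [10, 11, 12, 13], and in $\mathcal N=4$ SYM it sets in at the critical potential of the free theory [14]. We know of no version of the converse for inhomogeneous backgrounds with scalars and electric fields. The existing proofs need a lower bound on the Ricci tensor, which these fields violate. The goal of this paper is to prove such a converse and use it to locate the threshold exactly.

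We consider the $U(1)^4$ truncation of eleven-dimensional supergravity [15], with unit $AdS$ radius,

$$S=\frac1{16\pi G_N}\int d^4x\sqrt{-g}\,\Big(R-\tfrac12\sum_a(\partial\log X_a)^2+\sum_{a<b}X_aX_b-\tfrac14\sum_aX_a^{-2}F_a^2\Big), \tag{2}$$

where $X_1X_2X_3X_4=1$. The theory of [1] has $X_1=X_2=X_3^{-1}=X_4^{-1}=e^{-\Phi/2}$, $A_1=-A_2=A$ and $A_3=A_4=0$. The theory of [2] has $X_a=1$ and $A_a=A$.

We allow any closed boundary surface, with metric $\sigma$, and any four smooth potentials $\mu_a$ on it. Let $\lambda_a$ be the lowest eigenvalue of

$$\mathcal K_a=-\nabla_\sigma^2+\tfrac18R_\sigma-\tfrac14\mu_a^2 . \tag{3}$$

By a *dual giant* we mean a closed probe M2-brane at fixed direction cosines of $S^7$. Its shape in the three non-compact directions, its phases on $S^7$ and its momenta are arbitrary. A solution has *no ergoregion* if $\partial_t$ is timelike in eleven dimensions everywhere outside the horizon. We prove the following for static, purely electric solitons and black holes.

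1. If some $\lambda_a<0$, the energy of dual giants is unbounded below.
2. If all $\lambda_a\ge0$ and there is no ergoregion, every dual giant has non-negative energy.
3. An ergoregion cannot form along a family of solutions on which all $\lambda_a>0$.
4. A soliton with no ergoregion obeys $-g_{tt}X_a^2-(A_a)_t^2\ge4\lambda_a$ everywhere, where $g$ is the four-dimensional metric.

For the dipole (1), the condition $\lambda_a\ge0$ becomes $\mathcal E\le\mathcal E_*$, with

$$1.7041<\mathcal E_*<1.7043 . \tag{4}$$

Section two derives the focusing identity on which these statements rest and applies it to the soliton. Section three treats black holes. In section four we establish (4), revise the phase diagram, and show that the free theory has the same threshold. We conclude in section five, where we also discuss charged scalars. The appendix contains the expansion near the boundary.

## 2 AdS Soliton

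We write a general static electric configuration as

$$ds^2=N^2(-dt^2+\gamma),\qquad A_a=\psi_a\,dt. \tag{5}$$

For a soliton, $N>0$ and all fields are smooth on a connected three-manifold $M$, which becomes compact when the boundary surface is added. Derivatives, norms and measures refer to the optical metric $\gamma$ unless stated otherwise. Define

$$W_a=e^{w_a}=NX_a,\qquad f=\log N^2=\tfrac12\sum_aw_a,\qquad e_a=\frac{d\psi_a}{W_a},\qquad L=\nabla^2+\nabla f\cdot\nabla,$$

$$\mathcal V=\sum_{a<b}W_aW_b,\qquad P_a=W_a\sum_{b\ne a}W_b,\qquad \Pi_a=\mathcal V-P_a .$$

The $tt$ Einstein equation and the scalar equations are

$$Lf=\mathcal V+\tfrac12\sum_b|e_b|^2,\qquad L\log X_a=\tfrac12\mathcal V-P_a+|e_a|^2-\tfrac14\sum_b|e_b|^2 . \tag{6}$$

Combining these, and adding the Maxwell and spatial Einstein equations, we obtain

$$Lw_a=\Pi_a+|e_a|^2,\qquad L\psi_a=2\nabla w_a\cdot\nabla\psi_a, \tag{7}$$

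$$\mathrm{Ric}-\nabla\nabla f=\tfrac12\sum_a dw_a\otimes dw_a-df\otimes df+\tfrac12\sum_a\big(|e_a|^2\gamma-e_a\otimes e_a\big). \tag{8}$$

Let $z$ be the optical distance from the boundary. We impose the usual Fefferman-Graham behaviour, with expansions that can be differentiated term by term:

$$\gamma=dz^2+\sigma+O(z^2),\qquad \psi_a=\mu_a+O(z),\qquad \frac1{W_a}=z-\alpha_az^2+c\,z^3+O(z^4). \tag{9}$$

The functions $\alpha_a$ sum to zero and encode the scalar VEVs. The scalar sources are switched off by requiring the function $c$ to be the same for all $a$. The four-charge black holes of [15] obey this condition, and in the theory of [1] it reduces to the condition $\Phi=\phi_0z+O(z^3)$ used there.

**Probe branes.** The gauge coupling of [15] equals $1/2$ in our units, so the eleven-dimensional metric is

$$ds_{11}^2=\Delta^{2/3}ds^2+4\Delta^{-1/3}\sum_aX_a^{-1}\Big(dn_a^2+n_a^2\big(d\phi_a+\tfrac12A_a\big)^2\Big), \tag{10}$$

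with $\sum_an_a^2=1$ and $\Delta=\sum_aX_an_a^2$. There is no ergoregion precisely when $|\psi_a|<W_a$ for all $a$. The $\mathbb Z_k$ quotient acts only on the phases and does not affect what follows. At fixed $n_a$, the four-form of [15] restricts to $-\sum_an_a^2P_ae^f\,dt\wedge\mathrm{vol}_\gamma$.

Consider a dual giant whose projection to $M$ bounds a compact region $\Omega$, and measure its energy $H$, conjugate to $t$, in units of the tension. This energy includes the coupling to the potentials. If $\mathcal N$ and $\beta$ are the lapse and shift of (10), an element of area $dA$ and momentum $\pi$ contributes

$$\mathcal N\sqrt{dA^2+|\pi|^2}-\beta\cdot\pi\ \ge\ \sqrt{\mathcal N^2-|\beta|^2}\;dA .$$

We have $dA\ge\Delta^{2/3}e^fdA_\gamma$. In the absence of an ergoregion, the Cauchy-Schwarz inequality gives

$$\Delta^{4/3}(\mathcal N^2-|\beta|^2)=\Big(\sum_an_a^2W_a\Big)\Big(\sum_an_a^2\frac{W_a^2-\psi_a^2}{W_a}\Big)\ge\Big(\sum_an_a^2\sqrt{W_a^2-\psi_a^2}\Big)^2 .$$

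We add the Wess-Zumino term, with the orientation that lowers the energy, and find

$$H\ge\sum_an_a^2\,\mathcal A_a(\Omega),\qquad \mathcal A_a(\Omega)=\int_{\partial\Omega}\sqrt{W_a^2-\psi_a^2}\;e^f-\int_\Omega P_a\,e^f . \tag{11}$$

The value $H=\mathcal A_a$ is attained by a brane at $n_a=1$, with constant phase and a suitable momentum density along $\phi_a$. This requires $|\psi_a|<W_a$ only on $\partial\Omega$. It is therefore enough to study each $\mathcal A_a$ separately.

**A focusing identity.** We take $a=1$, usually drop this index, and let $b$ run over $2,3,4$. For a constant $\delta\ge0$ set

$$G=\sqrt{W^2-\psi^2-\delta}.$$

The brane energy corresponds to $\delta=0$, and positive $\delta$ will give the redshift bound. The terms $|\nabla\psi|^2$ cancel when we apply (7) to $G^2$, leaving

$$LG^2=2W^2\Pi+2\nabla w\cdot\nabla G^2 . \tag{12}$$

On a surface with outward unit normal $\nu$ and mean curvature $K$, define

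$$y=GK+\partial_\nu G+G\,\partial_\nu f-P. \tag{13}$$

For $\delta=0$, an outward displacement $v$ changes $\mathcal A$ by $\int y\,v\,e^f$ to first order.

Now let $r$ be a smooth solution of $|\nabla r|=G>0$, and write $D=\nabla r\cdot\nabla$ and $G'=\partial_\nu G$. On the level sets of $r$ we have $y=Lr-P$, so Bochner's formula for $L$ reads

$$-Dy=|\nabla\nabla r|^2+DP+G^2(\mathrm{Ric}-\nabla\nabla f)(\nu,\nu)-\tfrac12LG^2 . \tag{14}$$

Differentiating $|\nabla r|=G$ gives $\nabla\nabla r(\nu,\cdot)=dG$. Hence

$$|\nabla\nabla r|^2=G'^2+2|\nabla^\top G|^2+\tfrac12\tau^2+|B|^2,\qquad \tau=P+y-Df-G' .$$

Here $\top$ denotes projection onto the level set, and $\tau$ and $B$ are the trace and traceless part of the tangential Hessian. We insert (8) and (12) into (14) and split the result as $-Dy=\mathcal T_\top+\mathcal T_\nu$.

The tangential terms are

$$\mathcal T_\top=|B|^2+2|\nabla^\top G|^2-2G\,\nabla^\top w\cdot\nabla^\top G+\tfrac12G^2\sum_a|e_a^\top|^2 .$$

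The definition of $G$ implies $dw=G\,dG/W^2+(\psi/W)\,e_1$. Therefore

$$\mathcal T_\top=|B|^2+\frac12\Big|G\,e_1^\top-\frac{2\psi}W\nabla^\top G\Big|^2+\frac{2\delta}{W^2}|\nabla^\top G|^2+\frac12G^2\sum_b|e_b^\top|^2\ \ge0 . \tag{15}$$

With $p_a=Dw_a$, the remaining terms are

$$\mathcal T_\nu=G'^2-2p_1G'+\tfrac12\tau^2+Pp_1+W\sum_bW_bp_b+\tfrac12\sum_ap_a^2-(Df)^2-W^2\Pi .$$

Let $q_b=p_b+WW_b$, let $\bar q$ be the mean of the three $q_b$, and put

$$u=P-p_1,\qquad \xi=\bar q-u,\qquad \eta=p_1-G' .$$

Then $Df=u+\frac32\xi$ and $\tau=y+\eta-\frac32\xi$. Using $W^2\big(\sum_bW_b^2+2\Pi\big)=P^2$, we find

$$\begin{aligned}
\mathcal T_\nu&=\tfrac12\sum_bq_b^2-\tfrac12u^2-(Df)^2+\eta^2+\tfrac12\tau^2\\
&=\tfrac12\sum_b(q_b-\bar q)^2-\tfrac34\xi^2+\eta^2+\tfrac12\big(y+\eta-\tfrac32\xi\big)^2\\
&=\tfrac12\sum_b(q_b-\bar q)^2+\tfrac32\big(\eta-\tfrac12\xi+\tfrac13y\big)^2+\tfrac13y^2-\xi y .
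\end{aligned}\tag{16}$$

Only the last term can be negative. Since $\xi=\frac23\big(D(f+w)-P\big)$, we can absorb it by a rescaling. We arrive at

$$-DY\ \ge\ \tfrac23P\,Y,\qquad Y=(We^f)^{-2/3}\,y . \tag{17}$$

Thus positivity of $y$ propagates inwards, whatever the scalar and electric fields are.

### 2.1 Results

Let $\zeta>0$ be the lowest eigenfunction of $\mathcal K$. Let $\Sigma_\epsilon$ be the surface $z=\epsilon/\zeta^2$, and $\Omega_\epsilon$ the region it encloses. We show in the appendix that

$$y\big|_{\Sigma_\epsilon}=2\lambda-\tfrac12\delta+O(\epsilon), \tag{18}$$

uniformly for bounded $\delta$.

**Runaway.** Set $\delta=0$. On $\Sigma_\epsilon$ we have $e^f\simeq\zeta^4/\epsilon^2$, and increasing $\epsilon$ moves the surface inwards with speed $\simeq\zeta^{-2}$. Hence $d\mathcal A/d\epsilon=-2\lambda\epsilon^{-2}\int_\sigma\zeta^2+O(1/\epsilon)$, and

$$\mathcal A(\Omega_\epsilon)=\frac{2\lambda}\epsilon\int_\sigma\zeta^2+O(\log\epsilon). \tag{19}$$

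For $\lambda<0$ this tends to $-\infty$, which proves statement 1. Nothing was assumed about the interior.

**Positivity.** Suppose that $G>0$ on $M$ and $\delta<4\lambda$. For small $\epsilon$, (18) gives $Y\ge Y_0$ on $\Sigma_\epsilon$ for some $Y_0>0$. We adapt the distance function method of [7, 8]. Let $s$ be the distance from $\Sigma_\epsilon$ inside $\Omega_\epsilon$, measured in the metric $G^2\gamma$, and take $r=-s$. Away from the cut locus, $r$ is smooth and $|\nabla r|=G$. Along each minimising geodesic, (17) becomes

$$\frac{dY}{ds}\ge\frac{2P}{3G^2}\,Y, \tag{20}$$

so $Y\ge Y_0$ up to the cut locus.

The cut locus has measure zero, and a distance function is locally semiconcave away from the set that defines it [16]. The singular part of the distribution $Lr$ is therefore a non-negative measure, and $Lr\ge P+Y_0(We^f)^{2/3}$ holds in the sense of distributions. Integrating by parts against a Lipschitz function $\vartheta\ge0$, compactly supported inside $\Omega_\epsilon$, gives

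$$\int G\,|\nabla\vartheta|\,e^f\ \ge\ \int\Big(P+Y_0(We^f)^{2/3}\Big)\,\vartheta\,e^f . \tag{21}$$

By approximation, $\vartheta$ may also jump across a smooth surface, and the jump then contributes a surface term on the left. We take $\delta=0$, choose $\epsilon$ so that $\Omega_\epsilon$ contains $\Omega$, and let $\vartheta$ be the characteristic function of $\Omega$. This gives $\mathcal A(\Omega)>0$ whenever $\lambda>0$.

In the marginal case $\lambda=\delta=0$, (18) gives only $Y\ge-C\epsilon^3$ on $\Sigma_\epsilon$. Extend $z$ to a smooth, positive, bounded function on $M$. By (9),

$$\frac{2P}{3G^2}\le2+Cz,\qquad \frac{dz}{ds}\le z(1+Cz),$$

and the second inequality implies $z\le C\epsilon e^s$. A minimising geodesic that ends in a fixed compact set has length at most $\log(1/\epsilon)+C$. Along it, $\int 2P/(3G^2)\,ds\le2\log(1/\epsilon)+C$, so (20) gives $Y\ge-C\epsilon$ on that set. Letting $\epsilon\to0$ yields (21) with $Y_0=0$. This proves statement 2 for solitons.

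**Redshift.** We first show that (21) prevents $G$ from vanishing. Suppose that $G^2\ge0$, that (21) holds with $Y_0>0$, and that $G=0$ at an interior point $x_0$. Then $\nabla G^2=0$ at $x_0$. Since $3\Pi\le(\sum_bW_b)^2$, equation (12) gives

$$\nabla^2G^2=2W^2\Pi\le\tfrac23P^2\qquad\text{at }x_0 .$$

The mean of $G^2$ over a sphere of radius $\rho$ about $x_0$ is thus at most $\rho^2P^2/9+o(\rho^2)$, and the mean of $G$ is at most $\rho P/3+o(\rho)$. Applying (21) to the enclosed ball and letting $\rho\to0$, we obtain

$$P\ge P+Y_0(We^f)^{2/3}\qquad\text{at }x_0, \tag{22}$$

which is impossible.

Now take a soliton with $|\psi|<W$. The function $W^2-\psi^2$ diverges at the boundary, so it attains a minimum $\delta_0>0$ at some point $x_0$. Suppose that $\delta_0<4\lambda$. By (18), we can choose $\epsilon$ and $Y_0>0$ so that $x_0$ lies inside $\Omega_\epsilon$ and (21) holds for all $0\le\delta<\delta_0$. It then holds in the limit $\delta=\delta_0$, where $G(x_0)=0$. This is the situation just excluded. We conclude that

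$$N^2X_a^2-\psi_a^2\ \ge\ 4\lambda_a \tag{23}$$

for each $a$ such that $|\psi_a|<W_a$ everywhere. This is statement 4.

The bound is saturated at the centre of global $AdS$, where $N=1$ and $\lambda_a=1/4$. In pure gravity, the minimum principle of Hickling and Wiseman [17] implies $N^2\ge\frac12\min R_\sigma$. Equation (23) is stronger even there, unless $R_\sigma$ is constant.

## 3 Black Hole

We now let $M$ have a compact, non-degenerate horizon as an inner boundary, and impose the usual Euclidean regularity conditions. As functions of the proper distance $\rho$ from the horizon, $N$ is smooth and odd with non-zero slope, while $N^2\gamma$, $X_a$ and $\psi_a/N^2$ are smooth and even. In particular $\psi_a/W_a$ vanishes at the horizon. The conditions (9) are unchanged, and the black hole need not be neutral.

A brane may now surround the horizon. Regularity of the three-form potential requires its time components to vanish there. The energy is then given by (11), with $\Omega$ the region between the horizon and the brane. Throughout this section $\delta=0$.

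### 3.1 Results

The derivation of (19) used only the asymptotic region, so statement 1 holds at any temperature.

For statement 2, observe that when $|\psi|<W$ the metric

$$G^2\gamma=X^2\big(1-\psi^2/W^2\big)\,N^2\gamma$$

is smooth, non-degenerate and even at the horizon. The horizon is therefore totally geodesic. A shortest path from $\Sigma_\epsilon$ to a point outside the horizon cannot touch it, since the path would be tangent to the horizon and hence contained in it. The ratio $P/G^2$ is bounded near the horizon. The proof of (21), including the marginal case, thus goes through for $\vartheta$ supported away from the horizon.

A general $\vartheta$ can be cut off between proper distances $\rho$ and $2\rho$. This adds only $O(\rho)$ to the left side of (21), because $G=O(\rho)$ and the horizon area is finite. So (21) holds without the restriction on the support, and statement 2 follows.

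We next prove statement 3, for solitons and black holes together. Consider a smooth one-parameter family on which the conditions at infinity and at the horizon hold uniformly. Suppose that all $\lambda_a>0$ along the family and that the initial solution has no ergoregion. Since $\psi_a/W_a$ vanishes both at infinity and at the horizon, the condition $\max|\psi_a|/W_a<1$ is open.

If it fails, there is a first solution for which some $G$ vanishes, at an interior point $x_0$. By (18), all earlier solutions satisfy (21) with a common $\epsilon$ and a common $Y_0>0$, and we may take $x_0$ inside $\Omega_\epsilon$. The inequality passes to the limit, and we reach the contradiction (22).

Finally, none of the functionals $\mathcal A_a$ has a strict local minimum at a smooth surface on which $G>0$. A stationary surface has $y=0$. If we move it outwards along the level sets of $r$, (17) keeps $y\le0$, so the energy does not increase. This holds for either sign of $\lambda_a$. In particular, the runaway (19) does not end at a strict minimum of finite size.

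## 4 Thermodynamics

We return to the round sphere and the dipole (1). In the theories of [1] and [2] each $\mu_a$ is either $0$ or $\pm\mathcal E\cos\theta$. The relevant eigenvalue is thus the lowest one, $\lambda(\mathcal E)$, of the oblate spheroidal operator

$$\mathcal K=-\partial_x(1-x^2)\partial_x+\tfrac14-\kappa x^2,\qquad x=\cos\theta,\qquad \kappa=\tfrac14\mathcal E^2 . \tag{24}$$

It decreases strictly from $\lambda(0)=1/4$, and we define $\mathcal E_*$ to be its zero. A constant trial function already gives $\mathcal E_*<\sqrt3$.

To locate the zero, take

$$\chi=1+\tfrac18x^2+a_2x^4+a_3x^6,\qquad a_2=\tfrac1{12}\big(\tfrac{25}{32}-\kappa\big),\qquad a_3=\tfrac1{30}\big(\tfrac{81}4a_2-\tfrac18\kappa\big).$$

The coefficients are chosen so that

$$\mathcal K\chi=x^6\Big(\tfrac{169}4a_3-\kappa a_2-\kappa a_3x^2\Big). \tag{25}$$

Substituting two values of $\kappa$ gives, after rounding,

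| $\kappa$ | $10^3a_2$ | $10^5a_3$ | $10^5\,x^{-6}\,\mathcal K\chi$ |
|---|---|---|---|
| $0.7260$ | $4.60417$ | $8.28125$ | $15.6-6.0\,x^2$ |
| $0.7261$ | $4.59583$ | $7.67708$ | $-9.3-5.6\,x^2$ |

In both cases $\chi>0$ and $\mathcal K\chi$ has a definite sign. Since $\lambda\int\zeta\chi=\int\zeta\,\mathcal K\chi$ with $\zeta>0$, the eigenvalue is positive in the first case and negative in the second. Hence $2.9040<\mathcal E_*^2<2.9044$, which implies (4).

For $\mathcal E>\mathcal E_*$, a single probe brane lowers the free energy of any soliton or black hole by an arbitrary amount. The equilibrium phase diagram of [1] therefore cannot extend beyond the vertical line $\mathcal E=\mathcal E_*$. The solutions in the strip $\mathcal E_*<\mathcal E\le2.101$ are at best metastable. The same line applies to the Einstein-Maxwell solutions of [2] when they are embedded in ABJM. Their existence at large $\mathcal E$ is thus compatible with a maximal field in the dual theory.

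For $\mathcal E<\mathcal E_*$, consider any solution connected to global $AdS$ or Schwarzschild-$AdS$ within this range. According to the numerical results of [1], this includes both phases of its phase diagram. Such a solution has no ergoregion by statement 3, so by statement 2 no dual giant lowers its free energy. The threshold for this instability is therefore exactly $\mathcal E_*$.

In the theory of [1], the bound (23) reads

$$N^2e^{\Phi}\ge1,\qquad N^2e^{-\Phi}\ge A_t^2+4\lambda(\mathcal E). \tag{26}$$

The first inequality holds for every soliton at every $\mathcal E$, because $\psi_3=0$. The second holds whenever there is no ergoregion. As a check, the perturbative solution in the appendix of [1] gives, at the centre and to second order,

$$N^2e^{\Phi}=1+\Big(\frac23-\frac{16}{3\pi^2}\Big)\mathcal E^2,\qquad N^2e^{-\Phi}=1-\Big(\frac{16}{3\pi^2}-\frac13\Big)\mathcal E^2 .$$

The two brackets are about $0.126$ and $0.207$. This agrees with (26), since $4\lambda=1-\frac13\mathcal E^2+O(\mathcal E^4)$.

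Multiplying the inequalities (26) gives $-g_{tt}\ge2\sqrt{\lambda(\mathcal E)}$ for $\mathcal E<\mathcal E_*$. A sequence of solitons without ergoregions can therefore develop infinite redshift only at $\mathcal E\ge\mathcal E_*$.

### 4.1 Free ABJM theory

The four complex scalars $Z_a$ of ABJM have phases $\phi_a$. By (10), $Z_a$ has charge $1/2$ under $A_a$. Its Lagrangian at zero coupling is

$$\big|(\partial_t-\tfrac i2\mu_a)Z_a\big|^2-|\nabla Z_a|^2-\tfrac18R_\sigma|Z_a|^2 .$$

Completing the square in the momentum, the Hamiltonian of each colour component is

$$H=\int_\sigma\Big(\big|\pi_a-\tfrac i2\mu_a\bar Z_a\big|^2+\bar Z_a\,\mathcal K_aZ_a\Big). \tag{27}$$

It is bounded below exactly when $\lambda_a\ge0$. The fermions cannot cause a runaway, because of the exclusion principle. The free threshold thus coincides with the dual giant threshold for all boundary metrics and potentials, and for the dipole it is $\mathcal E_*$.

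For $\mu_1=-\mu_2$ the unstable direction also respects the Gauss law. We can excite the same diagonal entry of $Z_1$ and $Z_2$, both with profile $\zeta$, and their gauge charge densities then cancel pointwise.

The value $1.3868$ in [1, 2] comes from the one-particle operator $\sqrt{-\nabla^2+1/4}\pm\mathcal E\cos\theta$. It differs from $\mathcal E_*$ for two reasons. First, it assigns the scalar unit charge, whereas the normalisation of the bulk action requires $1/2$. Second, it omits the terms of (27) that create and annihilate pairs, which cancel only for a constant potential. With unit charge and these terms included, the threshold would be $\mathcal E_*/2\approx0.852$.

## 5 Conclusion

We have shown that the operator (3) controls both the stability of free ABJM theory and the emission of dual giants at strong coupling. For the dipole, both thresholds are $\mathcal E_*=1.704\ldots$.

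The authors of [1] asked whether a charged scalar of ABJM could destabilise these solutions. We can answer this below threshold for the scalar $\varphi$ dual to $Z_a^2$, which has dimension one. Linearising the truncation of [18], and restoring the phase of the field, shows that it has unit charge and squared mass $(W^2-P)/N^2$. In the theory of [1] it is minimally coupled, with $m^2=-2$. The $\mathbb Z_k$-invariant mode dual to $\mathrm{tr}\,Z_1\bar Z_2$ obeys the same equation there, by the unbroken $U(2)$ acting on $(Z_1,\bar Z_2)$.

A mode with time dependence $e^{-i\omega t}$ satisfies

$$L\varphi+(\omega+\psi)^2\varphi+(P-W^2)\varphi=0 . \tag{28}$$

The field splits $X_a$ into $X_ae^{\pm|\varphi|}$, so the source-free condition (9) says that $\varphi/W$ has no $z^3$ term. Thus $\varphi=\varphi_0z\,(1+\alpha z)+O(z^3)$, and $\partial_\nu\varphi=-G\varphi+O(z^2)$ on surfaces of constant $z$, with $\delta=0$.

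Suppose that $\mathrm{Im}\,\omega>0$. The mode then decays as a positive power of $N$ at any horizon. We multiply (28) by $\bar\varphi e^f$ and integrate, obtaining

$$\omega^2I_0+2\omega I_1=\lim_{\epsilon\to0}\Big[\int_{z>\epsilon}\big(|\nabla\varphi|^2+(G^2-P)|\varphi|^2\big)e^f+\int_{z=\epsilon}G|\varphi|^2e^f\Big], \tag{29}$$

where $I_0=\int|\varphi|^2e^f$ and $I_1=\int\psi|\varphi|^2e^f$ are finite and real. As in Cheeger's argument, $|\nabla\varphi|^2+G^2|\varphi|^2\ge G\big|\nabla|\varphi|^2\big|$. If $\lambda\ge0$ and there is no ergoregion, we can apply (21) with $\vartheta=|\varphi|^2$ on $z>\epsilon$ and zero elsewhere. The right side of (29) is then non-negative. Hence $(\omega+I_1/I_0)^2\ge0$ and $\omega$ is real, a contradiction. This scalar has no growing modes under the hypotheses of statement 2.

Several questions remain open. Our lower bound does not cover membranes whose direction cosines vary along the worldvolume, nor all supergravity perturbations, so we have not proved full stability below $\mathcal E_*$. The existence of the solutions of [1], and their turning point at $2.101$, remain numerical results. Equation (26) suggests that the second soliton branch of [1], along which $g_{tt}\to0$, ends precisely at $\mathcal E_*$, with a VEV proportional to $\zeta^2$. The agreement between (19) and (27) suggests that the threshold is the same at intermediate coupling. We have not proved either of these last two statements.

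## A Asymptotic Analysis

Here we derive (18). Let $Q=\sum_a\alpha_a^2$, and define $h$ by $\partial_z\log\sqrt{\det\gamma}=hz+O(z^2)$. From (9),

$$W_a=\frac1z+\alpha_a+(\alpha_a^2-c)z+O(z^2),\qquad f=-2\log z+\big(\tfrac14Q-2c\big)z^2+O(z^3),$$

and $|e_a|^2=O(z^2)$. At order $z^0$, the first equation in (6) and the tangential trace of (8) give

$$-\tfrac32Q+12c-2h=\tfrac52Q-12c,\qquad (R_\sigma-h)+2h=0 .$$

Therefore

$$h=-R_\sigma,\qquad c=\tfrac1{12}(2Q-R_\sigma). \tag{30}$$

Write $\ell=2\log\zeta$ and $m=\mu^2+\delta$. On the surface $z=\epsilon e^{-\ell}$ we find, up to $O(z^2)$,

$$\begin{aligned}
K&=z\big(R_\sigma-\nabla_\sigma^2\ell+|\nabla\ell|_\sigma^2\big),\\
\partial_\nu(\log G+f)&=\frac3z-\alpha+z\big(m-\alpha^2+6c-\tfrac12Q-\tfrac32|\nabla\ell|_\sigma^2\big),\\
\frac PG&=\frac3z-\alpha+z\big(\tfrac32m-\alpha^2+Q-3c\big).
\end{aligned}$$

We insert these in (13). By (30), $9c-\frac32Q=-\frac34R_\sigma$, so all the VEVs cancel:

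$$y=\tfrac14R_\sigma-\nabla_\sigma^2\ell-\tfrac12|\nabla\ell|_\sigma^2-\tfrac12m+O(z)=\frac{2\,\mathcal K\zeta}\zeta-\frac\delta2+O(z).$$

Since $\mathcal K\zeta=\lambda\zeta$, this is (18).
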